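\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Hub}{\mathrm{Hub}}
\newcommand{\hub}{\Phi^{\mathrm{hub}}}
\newcommand{\cl}{\Phi^{\mathrm{cl}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathsf{D}}

\title{Upper tails of large subgraphs in dense random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that $p\in(0,1)$ is fixed and that $X$ counts the copies of a graph $H$ in $G_{n,p}$. Chatterjee and Varadhan expressed the logarithm of $\Pr(X\ge(1+\delta)\Ex[X])$ through a variational problem over graphons. For bounded $\delta$, we solve this problem explicitly, up to a factor tending to one, for \emph{every} graph $H$ with many edges: it is optimal to combine a uniform increase of the density with a hub. We then let $H$ grow with $n$. We determine the logarithmic upper tail probability for all $H$ of maximum degree $\Delta\ge(\log v_H)^6$ with $np^\Delta\to\infty$. For cliques of unbounded order, we determine it at all thresholds, apart from a narrow window at the clique number.
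\end{abstract}

\maketitle

\section{Introduction}

Fix $p\in(0,1)$, let $H$ be a graph without isolated vertices, and let $X$ be the number of copies of $H$ in $G_{n,p}$. How unlikely is it that $X$ exceeds its mean by a constant factor, and what causes the excess? Write $L=\log(1/p)$ and $I_p(x)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$. For a graphon $W$, set
\[
\hom(H,W)=\int\prod_{ab\in E(H)}W(x_a,x_b)\,dx\qquad\text{and}\qquad\cI(W)=\frac12\iint I_p(W).
\]
By the large deviation principle of Chatterjee--Varadhan~\cite{CV} (see also~\cite{LZ15}), if $H$ and $\delta>0$ are fixed and $(1+\delta)p^{e_H}<1$, then
\begin{equation}\label{eq:CV}
\lim_{n\to\infty}\frac{-\log\Pr\big(X\ge(1+\delta)\Ex[X]\big)}{n^2}=\varphi_H(\delta):=\inf\big\{\cI(W):\hom(H,W)\ge(1+\delta)p^{e_H}\big\}.
\end{equation}

Evaluating $\varphi_H$ has proved difficult. Lubetzky--Zhao~\cite{LZ15} determined, for regular $H$, exactly when a constant graphon is optimal. Their criterion shows that, at any fixed $p$, symmetry breaks for some $\delta$ once the degree is large. Two-block optimisers have been studied by Kenyon, Radin, Ren, and Sadun~\cite{KRRS}, in the model with a prescribed edge density, and by Lim, Im, Kim, Nam, and Yang~\cite{LIKNY}, for regular $H$. We know of no earlier formula for $\varphi_H$ that applies to general $H$.

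Far more is known when $H$ is fixed and $p\to0$. There the variational problem of Chatterjee--Dembo~\cite{CD} was solved in~\cite{BGLZ,LZ17}. Harel, Mousset, and Samotij~\cite{HMS} then developed a combinatorial method that reaches the optimal range of densities for cliques. It was extended to regular graphs by Basak--Basu~\cite{BB} and to irregular graphs, in a range of densities, by Cohen Antonir, Harel, Mousset, and Samotij~\cite{CHMS}. This method relies on the cost $\log(1/p)$ of a planted edge being much larger than the entropy of choosing it. That fails at $p=1/2$.

Our main contribution is to show that the size of $H$ can replace $1/p$ as the large parameter. The problem then has an explicit answer at every fixed density, built from the following two constructions.

\begin{example}[Uniform tilt]
Replacing $p$ with $(1+u)p$, for a small $u>0$, multiplies the density of $H$ by about $\exp(e_Hu)$. It costs about $pu^2/(4(1-p))$.
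\end{example}

\begin{example}[Hub]
Joining a small fraction $\theta$ of the vertices to everything costs about $\theta L$. It multiplies the density of $H$ by about
\[
P_H(\theta)=\sum_{T\subseteq V(H)}\theta^{|T|}p^{-c(T)},
\]
where $c(T)$ is the number of edges of $H$ that meet $T$. If $H$ is $\Delta$-regular, then $P_H(xp^\Delta)=\sum_Tx^{|T|}p^{e(H[T])}$ is an antiferromagnetic Ising partition function. At $p=0$ this is the independence polynomial that appears in~\cite{BGLZ}.
\end{example}

Denote the degrees of $H$ by $d_a$ and put $\Sigma_H=\sum_ap^{-d_a}$. Since $c(T)\le\sum_{a\in T}d_a$,
\begin{equation}\label{eq:PH}
1+\theta\Sigma_H\le P_H(\theta)\le\exp(\theta\Sigma_H).
\end{equation}

\subsection{Large fixed graphs}
The cheapest combination of the two constructions costs
\[
\psi_H(\delta)=\min\left\{\frac{pu^2}{4(1-p)}+\theta L:\ u,\theta\ge0\text{ and }\exp(e_Hu)P_H(\theta)\ge1+\delta\right\}.
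\]
Our first theorem says that nothing else does better. It makes no structural assumption on $H$.

\begin{theorem}\label{thm:fixed}
For all $p\in(0,1)$ and $\delta_0,\eps>0$, there is an $e_0$ such that every graph $H$ with at least $e_0$ edges and every $\delta\in(0,\delta_0]$ satisfy
\[
(1-\eps)\psi_H(\delta)\le\varphi_H(\delta)\le(1+\eps)\psi_H(\delta).
\]
\end{theorem}

The tilt dominates when $\delta\Sigma_H\ll e_H^2$ and the hub when $\delta\Sigma_H\gg e_H^2$. In between, they may coexist. For instance, for the hypercube $Q_d$, with $\delta$ fixed and $d\to\infty$, we obtain
\[
\varphi_{Q_d}(\delta)\sim\begin{cases}L\log(1+\delta)\,(p/2)^d&\text{if }p<1/2,\\[2pt] \dfrac{p\log^2(1+\delta)}{(1-p)\,d^2\,4^d}&\text{if }p\ge1/2.\end{cases}
\]

\subsection{Graphs of growing degree}
Equation~\eqref{eq:CV} says nothing about graphs that grow with $n$, such as the graphs of logarithmic order that $G_{n,p}$ typically contains. For these, the number of hub vertices may be bounded, so we need a discrete formula. Write $\Ex_G[X]=\Ex[X\mid G\subseteq G_{n,p}]$, and let $\Hub_k\subseteq K_n$ consist of all edges that meet a given set of $k$ vertices. Define
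\[
k(t)=\min\{k:\Ex_{\Hub_k}[X]\ge t\}\qquad\text{and}\qquad\hub(t)=e_{\Hub_{k(t)}}\cdot L.
\]
Both are infinite if there is no such $k$.

\begin{theorem}\label{thm:growing}
Fix $p,\eps\in(0,1)$ and $\delta>0$. Let $H=H(n)$ have maximum degree $\Delta$, where $v_H\to\infty$, $\Delta\ge(\log v_H)^6$, and $np^\Delta\to\infty$. Let $t=(1+\delta)\Ex[X]$. Then, for all large $n$,
\[
(1-\eps)\hub\big((1-\eps)t\big)\le-\log\Pr(X\ge t)\le(1+\eps)\hub\big((1+\eps)t\big).
\]
Conditioned on $X\ge t$, with probability $1-o(1)$ at least $k((1-\eps)t)$ vertices have degree at least $(1-\eps)n$. If moreover $n/\Sigma_H\to\infty$, then $-\log\Pr(X\ge t)\sim\theta n^2L$, where $P_H(\theta)=1+\delta$.
\end{theorem}

Hypercubes show that the degree assumption cannot be weakened to $\Delta\ge\log v_H$. The next theorem shows that the assumption $np^\Delta\to\infty$ cannot be dropped.

\subsection{Clique counts}
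For $H=K_r$, we allow all thresholds $t$ and follow $r$ up to and beyond the clique number. Let $s=s(t)$ be the least integer with $\binom sr\ge t$, and put
\[
\cl(t)=s^2L/2-s\log n.
\]

\begin{theorem}\label{thm:cliques}
Fix $p,\eps\in(0,1)$ and $c>0$. Let $X$ count the copies of $K_r$, where $1\ll r\ll\sqrt n$, and suppose that $\max\{(1+c)\Ex[X],\exp(cr)\}\le t\le\binom nr$. Then, for all large $n$,
\[
(1-\eps)\min\big\{\hub((1-\eps)t),\cl(t)\big\}\le-\log\Pr(X\ge t)\le(1+\eps)\min\big\{\hub((1+\eps)t),\cl(t)\big\}.
\]
\end{theorem}

Take $t=(1+\delta)\Ex[X]$ with $\delta$ fixed. Near the clique number, decreasing $r$ by one multiplies $\Ex[X]$ by $n^{1+o(1)}$. Hence the theorem covers every $r\gg1$ strictly below the largest $r$ with $\Ex[X]\ge1$. Let $\kappa=np^{r-1}$. For $k\ll n/r$, we have
\[
\Ex_{\Hub_k}[X]\sim\Ex[X]\sum_j\binom kj\frac{r!}{(r-j)!}\,\kappa^{-j}p^{\binom j2},
\]
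which gives three regimes for $-\log\Pr(X\ge t)$.
\begin{enumerate}
\item[(i)] If $\kappa/r\to\infty$, it is asymptotic to $xn^2p^{r-1}L/r$, where $x>0$ solves $\sum_{j\ge0}x^jp^{\binom j2}/j!=1+\delta$.
\item[(ii)] If $\kappa/r\to y\in(0,\infty)$, it is asymptotic to $knL$, where $k$ is the least integer with $\sum_j\binom kjy^{-j}p^{\binom j2}>1+\delta$. Here we assume that no $k$ gives equality.
\item[(iii)] If $\kappa/r\to0$, it is asymptotic to $\min\{nL,\cl(t)\}$. Moreover, $\cl(t)\sim n^2p^{r-1}L/2$ when $n\kappa\gg r^2$.
\end{enumerate}
For related results on the distribution of nearly maximum cliques, see Morris--Riordan~\cite{MR}.

\subsection{Organisation of the paper}
Section~\ref{sec:cliques} proves Theorem~\ref{thm:cliques} and can be read on its own. It shows the method in its simplest form. Instead of counting cores, as in~\cite{HMS}, we prove that any sparse graph that raises the expectation of $X$ contains an almost complete structure, and such structures carry little entropy. Section~\ref{sec:main} proves a statement of this kind for arbitrary $H$. We deduce Theorems~\ref{thm:fixed} and~\ref{thm:growing} in Sections~\ref{sec:fixed} and~\ref{sec:growing}. Section~\ref{sec:conclusion} lists what remains open.

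\subsection{Notation}
The numbers of vertices and edges of a graph $G$ are $v_G$ and $e_G$. We write $|A|$ for cardinality or Lebesgue measure, and $\|u\|$ for the $L^1$-norm. Implicit constants may depend on all the fixed parameters. We use Finner's generalisation of H\"older's inequality~\cite{Fin}: if $F$ has maximum degree at most $\Delta$ and $w\ge0$ is symmetric, then
\begin{equation}\label{eq:finner}
\hom(F,w)\le\Big(\iint w^\Delta\Big)^{e_F/\Delta}.
\end{equation}

\section{Cliques in random graphs}\label{sec:cliques}

\subsection{Planting and high moments}
The following is a special case of~\cite[Lemmas~3.6 and~3.7]{HMS}. Its second part refines the moment argument of Janson, Oleszkiewicz, and Ruci\'nski~\cite{JOR}. It holds for all $H$, $n$, and $p$.

\begin{lemma}[\cite{HMS}]\label{lem:HMS}
Let $t>\Ex[X]$ and $\eps\in(0,1)$.
\begin{enumerate}
\item[(i)] If $G\subseteq K_n$ satisfies $\Ex_G[X]\ge(1+\eps)t$, then $\Pr(X\ge t)\ge\eps p^{e_G+e_H}$.
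\item[(ii)] Given a positive integer $N$, call $G$ a \emph{seed} if $e_G\le Ne_H$ and $\Ex_G[X]\ge(1-\eps)t$. The probability that $X\ge t$ and $G_{n,p}$ contains no seed is at most $(1-\eps)^N$.
\end{enumerate}
\end{lemma}

Suppose that $k\ge1$ given vertices all have degree at least $(1-\eta)n$. Then at most a $3\eta$-proportion of the corresponding copy of $\Hub_k$ is missing, since $e_{\Hub_k}\ge k(n-1)/2$. By Chernoff's bound, if $\eta$ is small in terms of $\eps$ and $n$ is large,
\begin{equation}\label{eq:hubprob}
\Pr\big(\text{at least $k$ vertices have degree at least $(1-\eta)n$}\big)\le n^ke^{-e_{\Hub_k}I_p(1-3\eta)}\le p^{(1-\eps/2)e_{\Hub_k}}.
\end{equation}

\subsection{The structure of seeds}
For the rest of this section, we work under the assumptions of Theorem~\ref{thm:cliques}. Call a vertex set $U$ \emph{dense} if $|U|>(1-\eta)s$ and $U$ spans at least $(1-\eta)\binom{|U|}2$ edges.

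\begin{proposition}\label{prop:cliques}
Fix $\eta\in(0,1/2)$. Suppose that $G\subseteq K_n$ has at most $r^3s^2$ edges and no dense set. Let $A$ be the set of its vertices of degree at least $(1-\eta)n$. Then $\Ex_G[X]\le\Ex_{\Hub_{|A|}}[X]+o(t)$.
\end{proposition}

\begin{proof}
Define the \emph{weight} of a vertex set $S$ to be $p$ raised to the number of non-edges of $G$ inside $S$. Then $\Ex_G[X]$ is the total weight of all $r$-sets. The $r$-sets in which every edge meets $A$ have total weight at most $\Ex_{\Hub_{|A|}}[X]$. We show that the others have total weight $o(t)$.

Let $m=np^{(r-1)/2}$ and $\ell=\lceil23\log r/L\rceil$, so that $p^\ell\le r^{-23}$. We have $s\ge r+1$. Also $m\le s$, because $(s/n)^r\ge\binom sr/\binom nr\ge p^{\binom r2}$. Furthermore, $m^r/r!\le2\Ex[X]\le2t$. Since $t>\binom{s-1}r\ge((s-1)/r)^r$, we also have $s^r/r!\le e^{2r}t$. Hence, if $2\nu+z=r$ and $\nu\ge1$,
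\begin{equation}\label{eq:basic}
(r^3s^2)^\nu\frac{m^z}{z!}\le r^{5\nu}\Big(\frac{s^r}{r!}\Big)^{2\nu/r}\Big(\frac{m^r}{r!}\Big)^{z/r}\le r^{6\nu}t.
\end{equation}

Given an $r$-set $S$, fix a maximum matching of $J=G[S]$. Let $\nu\ge1$ be its size, and set $z=r-2\nu$ and $f=\nu(r-1)-e_J$. The weight of $S$ is $p^{z(r-1)/2+f}$. There are at most $e_G^\nu n^z/z!$ sets with a given $\nu$. By~\eqref{eq:basic}, those with $f\ge f_0$ have total weight at most $r^{6\nu}p^{f_0}t$. In particular, the sets with $f\ge\ell\nu$ contribute $o(t)$.

The Erd\H os--Gallai theorem~\cite{EG} states that $e_J\le\max\{\binom{2\nu+1}2,\binom\nu2+\nu(r-\nu)\}$. Equivalently,
\[
f\ge\min\Big\{\nu(z-2),\binom\nu2\Big\}.
\]
We may therefore assume that $f<\ell\nu$ and that either $\nu\le2\ell$ or $z\le\ell+1$.

\smallskip\noindent\emph{Case 1: $\nu\le2\ell$.}
Let $Q$ be the set of vertices with degree greater than $2\nu$ in $J$. A greedy choice of a matching shows that $|Q|\le\nu$. At most $4\nu^2$ edges of $J$ avoid $Q$, so the degrees in $Q$ sum to at least $\nu(r-1)-g$, where $g=18\ell^2$. It follows that $|Q|=\nu$ and that each vertex of $Q$ has at most $g$ non-neighbours in $S$. No edge of $J$ avoids $Q$, since such an edge would extend greedily to a matching of size $\nu+1$.

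As some edge of $J$ avoids $A$, there is an $x\in Q\setminus A$. Our maximum matching covers $x$, and all but at most $g$ of the $z$ unmatched vertices are neighbours of $x$. The number of such sets $S$ is thus at most
\[
e_G^\nu\cdot2\nu\binom zg(1-\eta)^{z-g}\,\frac{n^z}{z!}.
\]
Since $f\ge0$ here, \eqref{eq:basic} bounds their total weight by $\exp(O(\ell^3))(1-\eta)^rt=o(t)$.

\smallskip\noindent\emph{Case 2: $z\le\ell+1$.}
Now $S$ has at most $2\ell r$ non-edges. Let $B$ be the set of vertices with degree greater than $r^{20}s$ in $G$, so that $|B|\le2r^{-17}s$. If $|S\cap B|>3r/4$, then at least $r/5$ matching edges lie inside $B$. This improves the bound $(r^3s^2)^\nu$ on the number of matchings by a factor of $2^\nu r^{-7r}$. As $f\ge-r$, such sets contribute $o(t)$.

Otherwise, some $x_0\in S\setminus B$ has at most $20\ell$ non-neighbours in $S$, because fewer than $r/5$ vertices of $S$ have more.

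We split $S$ into \emph{pieces}, namely the matching edges and the unmatched vertices, with one exception. If $z=1$ and the unmatched vertex has degree greater than $\nu$ in $J$, then it forms a triangle with a matching edge, and we use this triangle as a piece. Apart from this exception, at most $z\nu$ edges of $J$ meet the unmatched vertices. Indeed, for $z\ge2$, maximality implies that each matching edge sends at most $z$ edges to them. So the singleton pieces always meet at least $(r-1)/2$ non-edges per singleton.

Discard the singletons, the triangle, and all matching edges that contain $x_0$ or a non-neighbour of $x_0$. This removes $j=O(\ell)$ vertices, and what remains lies in $N_G(x_0)$, a set of size at most $r^{20}s$. There are at most $(r^2s)^2$ choices for an edge and $e_G^{3/2}\le(r^2s)^3$ for a triangle. A singleton, together with its share of the non-edges, contributes a factor $m\le s$. The remaining total weight is therefore at most
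\begin{equation}\label{eq:local}
r^{O(1)}\sum_{j=O(\ell)}(r^2s)^j\max_{|U|\le r^{20}s}N_{r-j}(U),
\end{equation}
where $N_h(U)$ is the total weight of the $h$-subsets of $U$.

To bound $N_h(U)$, we use a variant of the Kleitman--Winston algorithm~\cite{KW}. Given $S_1\subseteq U$, start with $U'=U$ and $F=\varnothing$. While $|U'|>(1-\eta)s$, remove from $U'$ the first vertex $x$ with the largest number of non-neighbours in $U'$. As $U'$ is not dense, this number is at least $\eta|U'|/2$. If $x\in S_1$, add $x$ to $F$, give a \emph{strike} to each of its non-neighbours in $U'$, and remove from $U'$ all vertices with $\ell$ strikes.

The potential $\sum_{y\in U'}(\ell-\text{strikes of }y)$ lies between $|U'|$ and $\ell|U'|$ and never increases. It shrinks by a factor of $1-\eta/(2\ell)$ whenever $F$ grows. Hence $|F|=O(\ell^2)$.

The set $F$ determines the whole run. Each vertex of $S_1\setminus F$ either lies in the final $U'$, which has size at most $s'=\lfloor(1-\eta)s\rfloor$, or has $\ell$ non-neighbours in $F$. Since $|U|p^\ell\le s/r^3$,
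\[
N_h(U)\le\sum_{i=O(\ell^2)}(r^{20}s)^i\sum_{l\ge0}(s/r^3)^l\binom{s'}{h-i-l}.
\]
Finally, $s/(s-r)\le r+1$ implies that, for every $0\le j\le r$,
\[
s^j\binom{s'}{r-j}\le(1-\eta/2)^{r-j}\Big(\frac{rs}{s-r}\Big)^j\binom{s-1}r\le(3r^2)^j(1-\eta/2)^rt.
\]
So the sum over $l$ is dominated by a geometric series, and \eqref{eq:local} is at most $\exp(O(\ell^3))(1-\eta/2)^rt=o(t)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cliques}}
Let $r_0=2\log n/L$, so that $\cl(t)=Ls(s-r_0)/2$. As $\binom sr\ge\exp(cr)$, we have $s\ge(1+c_1)r$ for some constant $c_1\in(0,1)$. If $r\le(1-c_1/3)r_0$, then $s\ge m\ge n^{c_1/3}$. So in all cases $s\ge(1+c_1/3)r_0$, and $\cl(t)$ has order $s^2$.

Let $Y$ count the copies of $K_s$. Then
\[
\frac{\Ex[Y^2]}{\Ex[Y]}\le\sum_j\binom sj\big(np^{(s-1)/2}\big)^{s-j}\le2^s.
\]
Therefore $\Pr(X\ge t)\ge\Pr(Y>0)\ge2^{-s}\Ex[Y]\ge\exp(-(1+o(1))\cl(t))$. Together with Lemma~\ref{lem:HMS}(i) and $r^2=o(n)$, this gives the upper bound in the theorem.

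For the lower bound, we may assume that $k((1-\eps)t)\ge1$. Apply Lemma~\ref{lem:HMS}(ii) with $\eps/2$ and $N=\lceil Cs^2\rceil$, where $C$ is so large that $(1-\eps/2)^N\le\exp(-2\cl(t))$. Seeds have at most $r^3s^2$ edges. By Proposition~\ref{prop:cliques}, a graph containing a seed has either a dense set or at least $k((1-\eps)t)$ vertices of degree at least $(1-\eta)n$.

The second event is controlled by~\eqref{eq:hubprob}. In the first, by averaging, there is a dense set of size exactly $s'+1$. For small $\eta$, this has probability at most
\[
n^s\exp\Big(-\binom{s'+1}2I_p(1-\eta)\Big)\le\exp\big(-(1-\eps/2)\cl(t)\big).
\]
Adding the three probabilities completes the proof.\qed

\section{The main technical result: `no hubs and no boxes, no excess'}\label{sec:main}

An \emph{$\eta$-box} of a graphon $W$ is a product set $A\times B$ of positive measure on which $W$ has average at least $1-\eta$.

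\begin{theorem}\label{thm:main}
Fix $\eta\in(0,1-p)$ and $C\ge1$, and let $\xi=\eta p^4/2$. The following holds for all sufficiently large $K$. Let $H$ have maximum degree $\Delta\le K$, and let $W\ge p$ be a graphon such that
\begin{enumerate}
\item[(W1)] the measure $\gamma$ of $\{W>p\}$ is at most $Kp^\Delta$,
\item[(W2)] $\int W(x,y)\,dy\le1-\eta$ for every $x$, and
\item[(W3)] every $\eta$-box of $W$ has measure at most $\max\{C/\Sigma_H,\ \xi p^\Delta\}$.
\end{enumerate}
If $\cE:=\gamma\big(\Sigma_H/K+v_H\exp((\log K)^5)\big)\le1$, then $\hom\big(H,(W/p)^{1+1/\Delta}\big)\le1+\cE$.
\end{theorem}

The proof has two steps. We first compare $H$ with large complete bipartite graphs, and then treat these by a bipartite version of the argument in Section~\ref{sec:cliques}.

\subsection{Reduction to complete bipartite graphs}
The next lemma builds on the entropy proof of~\cite[Theorem~III]{MT}, which Madiman and Tetali trace to Kahn and Galvin. That proof gives one term $K_{j,j}$ for each vertex, where $j$ is the number of its earlier neighbours in an ordering. Small $j$ would be fatal for us. We remove those terms by averaging over all orderings and raising the exponent slightly.

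\begin{lemma}\label{lem:entropy}
Let $F$ be a graph with no isolated vertices and maximum degree at most $\Delta$, and let $w\ge1$ be bounded and symmetric. For $a\in V(F)$, let $D_a$ be the largest degree among $a$ and its neighbours, and let
\[
M_a=\max\Big\{\log\hom\big(K_{s,s},w^{(D_a+4)/s}\big):s\in\mathbb N,\ \sqrt{D_a}/3\le s\le D_a\Big\}.
\]
Then $\log\hom(F,w^{1+1/\Delta})\le\sum_aM_a/D_a$.
\end{lemma}

\begin{proof}
Let $Y=(Y_a)\in[0,1]^{V(F)}$ have density proportional to $\prod_{ab}w(y_a,y_b)^{1+1/\Delta}$. Write $\KL$ for relative entropy, possibly conditional, with respect to Lebesgue measure. Put $r_{ab}=\Ex[\log w(Y_a,Y_b)]\ge0$ and $R_a=\sum_{b\sim a}r_{ab}$. Then
\begin{equation}\label{eq:gibbs}
\log\hom(F,w^{1+1/\Delta})=(1+1/\Delta)\sum_aR_a/2-\KL(Y).
\end{equation}
Order $V(F)$, and let $P_a$ be the set of earlier neighbours of $a$. Let $\kappa_a$ be the relative entropy of $Y_a$ given all earlier coordinates. Conditioning increases relative entropy, so $\KL(Y_a\mid Y_{P_a})\le\kappa_a$ and $\KL(Y_{P_a})\le\sum_{b\in P_a}\kappa_b$. Each $b$ lies in $d_b-|P_b|$ of the sets $P_a$, and $D_a\ge d_b$ for each of them. Therefore
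\begin{equation}\label{eq:budget}
\sum_a\Big(\frac{\KL(Y_{P_a})}{D_a}+\frac{|P_a|}{d_a}\KL(Y_a\mid Y_{P_a})\Big)\le\sum_b\kappa_b=\KL(Y).
\end{equation}

Fix $a$, drop it from the subscripts of $P_a$, $d_a$, and $D_a$, and suppose that $j=|P|\ge1$. Let $s=\lfloor jD/d\rfloor$, so that $j\le s\le D$, and let $\tau=(D+4)/s$. Define $g(x)=\int\prod_{b\in P}w(x_b,y)^\tau\,dy$. Two applications of the Gibbs variational inequality give
\[
\tau\sum_{b\in P}r_{ab}-\KL(Y_a\mid Y_P)\le\Ex[\log g(Y_P)]\qquad\text{and}\qquad s\,\Ex[\log g(Y_P)]-\KL(Y_P)\le\log\int g^s.
\]
Moreover, $\int g^s=\hom(K_{j,s},w^\tau)\le\hom(K_{s,s},w^\tau)$, as $w\ge1$. Call $j$ \emph{good} if $s\ge\sqrt D/3$. For good $j$, the term of $a$ in~\eqref{eq:budget} is at least
\[
(1+4/D)\sum_{b\in P}r_{ab}-M_a/D.
\]
For all other $j$, including $j=0$, it is at least $0\ge-M_a/D$.

Now choose the ordering uniformly at random. Then $j$ is uniform on $\{0,\dots,d\}$ and, given $j$, the set $P$ is a uniform $j$-set of neighbours. The expected term of $a$ is thus at least
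\[
(1+4/D)R_a\sum_{j\text{ good}}\frac j{d(d+1)}-M_a/D.
\]
If $D\le9$, then all $j\ge1$ are good and the sum equals $1/2$. Otherwise, all $j\ge\max\{1,d/\sqrt D\}$ are good, so the sum is at least $1/2-1/D$. In both cases, the coefficient of $R_a$ is at least $(1+1/D)/2\ge(1+1/\Delta)/2$. The lemma follows from~\eqref{eq:gibbs} and~\eqref{eq:budget}.
\end{proof}

\subsection{Counting complete bipartite graphs}

\begin{lemma}\label{lem:biclique}
Fix $\eta\in(0,1-p)$ and let $K$ be sufficiently large. Suppose that $(\log K)^{9/4}/3\le s\le K$ and $0<q\le p$. Let $V\ge q$ be a graphon such that $\{V>q\}$ has measure $\rho q^s$, where $\rho\le K^2$. Suppose that $\int V(x,y)\,dy\le1-\eta$ for every $x$ and that every $\eta$-box of $V$ has measure at most $\beta:=\eta q^s/2$. Then $\hom(K_{s,s},V/q)\le1+\rho K^{-3}$.
\end{lemma}

\begin{proof}
Let $\ell=\lceil7\log K/\eta\rceil$. Sample independent uniform points $x_1,\dots,x_s,y_1,\dots,y_s\in[0,1]$. We must bound the expectation of $\omega=\prod_{i,j}V(x_i,y_j)/q$. Let $J$ be the bipartite graph of pairs $(i,j)$ with $V(x_i,y_j)>q$. The outcomes with $J$ empty contribute at most $1$.

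Otherwise, fix a maximum matching of $J$, of size $\nu$. By K\H onig's theorem, there is a vertex cover $Q\cup Q'$, with $Q$ on the left and $Q'$ on the right, that consists of one endpoint of each matching edge. Let $\mathcal C$ be the set of the $s\nu-|Q||Q'|$ pairs that meet the cover. Then
\begin{equation}\label{eq:omega}
\omega=q^{-s\nu}q^{|Q||Q'|}\prod_{(i,j)\in\mathcal C}V(x_i,y_j).
\end{equation}
Call a pair \emph{weak} if $V(x_i,y_j)<1-\eta$, and note that non-edges of $J$ are weak. Let $b$ be the number of weak pairs in $\mathcal C$.

There are at most $s^{2\nu}$ possible matchings of size $\nu$, and each lies in $J$ with probability $(\rho q^s)^\nu$. By~\eqref{eq:omega}, the outcomes with $|Q||Q'|+b\ge\ell\nu$ contribute at most
\[
\sum_{\nu\ge1}\big(s^2\rho(1-\eta)^\ell\big)^\nu\le2\rho K^{-5}.
\]
Next, let $N(x)=\{y:V(x,y)>q\}$, and call $(x,y)$ \emph{crowded} if $|N(x)||N(y)|>K^{100}q^s$. By Markov's inequality, the crowded pairs have measure at most $\rho q^sK^{-98}$. So the outcomes in which at least $\nu/10$ matching edges are crowded contribute at most $\sum_{\nu\ge1}(2s^2\rho K^{-9})^\nu\le4\rho K^{-7}$.

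Consider the remaining outcomes. By symmetry, and at the cost of a factor of two, assume that $|Q|\ge|Q'|$. Then $|Q'|<2\ell$ and $b<2\ell|Q|$. Among the $|Q|$ matching edges that meet $Q$, each of the following applies to fewer than a fifth:
\begin{itemize}
\item the edge is crowded;
\item its left endpoint lies in more than $10\ell$ weak pairs;
\item its right endpoint forms weak pairs with more than $10\ell$ elements of $Q$.
\end{itemize}
Choose an edge $(i_0,j_0)$ among them to which none applies.

Let $Q_1$ consist of those $i\in Q\setminus\{i_0\}$ that are adjacent to $j_0$ and whose partner in the matching is adjacent to $i_0$. There are $k\le22\ell+1$ matching edges that avoid $Q_1$, and $(i_0,j_0)$ is one of them. Let $R$ be the set of neighbours of $i_0$ that are not covered by these $k$ edges. Then $R$ contains the partners of $Q_1$, so $|R|\ge|Q_1|$. Also $|R|\ge s-33\ell$.

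Given $h=|Q_1|$, there are at most $\binom sh\exp(O(\ell^2))$ choices for $Q_1$, $R$, the $k$ edges, and $(i_0,j_0)$. Fix one such choice. In~\eqref{eq:omega}, keep only $q^{-s\nu}$ and the factors indexed by $(Q_1\cup\{i_0\})\times R$, and integrate. The $k$ edges give a factor $(\rho q^s)^k$ and $\nu=k+h$, so the contribution is at most
\[
\rho^kq^{-sh}\sup_{A,u}B_{h,|R|}(A,u),\qquad\text{where}\qquad B_{h,l}(A,u)=\int_{A^h}\Big(\int u(y)\prod_{i=1}^hV(x_i,y)\,dy\Big)^ldx.
\]
Here $A=N(y_{j_0})$, and $u$ is the restriction of $V(x_{i_0},\cdot)$ to $N(x_{i_0})$. Hence $0\le u\le1$, $\|u\|\le1-\eta$, and $|A|\|u\|\le K^{100}q^s$.

\begin{claim}
For such $A$ and $u$, and for $h\le l\le s$, we have $B_{h,l}(A,u)\le\exp(O(\ell^2))\beta^h(1-\eta)^{l-h}$.
\end{claim}

\begin{proof}
If $|A|\|u\|\le\beta$, let $A'=A$. Otherwise, let $A'$ be the set of $x\in A$ with $\|uV(x,\cdot)\|\ge(1-\eta)\|u\|$. In both cases, $|A'|\|u\|\le\beta$. Indeed, in the second case, let $B'$ be a set of measure $\|u\|$ on which $y\mapsto\int_{A'}V(x,y)\,dx$ is largest. Then $A'\times B'$ is either null or an $\eta$-box. According to whether or not all the $x_i$ lie in $A'$, we get
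\[
B_{h,l}(A,u)\le\beta^h\|u\|^{l-h}+h\int_{A\setminus A'}B_{h-1,l}\big(A,uV(x,\cdot)\big)\,dx.
\]
Iterate this inequality. Each step multiplies the norm of the second argument by at most $1-\eta$, so the integral vanishes after $O(\ell)$ steps. The term produced after $i$ steps is at most
\[
(s|A|)^i\beta^{h-i}\|u\|^{l-h+i}\le(2sK^{100}/\eta)^i\beta^h(1-\eta)^{l-h}.\qedhere
\]
\end{proof}

As $\rho^k\le\rho K^{2k}$, the remaining outcomes contribute at most
\[
\rho\exp(O(\ell^2))\sum_h\binom sh(\eta/2)^h(1-\eta)^{s-33\ell-h}=\rho\exp(O(\ell^2))(1-\eta/2)^s\le\rho K^{-4},
\]
where the last step uses $s\ge(\log K)^{9/4}/3$. Adding all contributions proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Asymptotic notation here refers to $K\to\infty$. Let $w=W/p$.

At most $C/\xi$ vertices $a$ of $H$ satisfy $\xi p^{d_a}<C/\Sigma_H$. At each of them, delete $\lceil\log(C/\xi)/L\rceil$ edges, or all edges if there are fewer. Let $F$ be the resulting graph, with isolated vertices removed. We have deleted $k=O(1)$ edges. Since $\Sigma_H\ge p^{-d_a}$ for all $a$, every degree $d$ of $F$ satisfies $\xi p^d\ge C/\Sigma_H$. By (W3), every $\eta$-box of $W$ has measure at most $\xi p^d$ for every such $d$.

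Apply Lemma~\ref{lem:entropy} to $F$, and consider a vertex $a$ with $D=D_a$. If $D<(\log K)^{9/2}$, then~\eqref{eq:finner} gives
\[
M_a/D\le\log\iint w^{D+4}\le\gamma p^{-D-4}.
\]
Otherwise, for each admissible $s$, apply Lemma~\ref{lem:biclique} with $V=W^{(D+4)/s}$ and $q=p^{(D+4)/s}$. Its assumptions hold because $V\le W$, $\beta=\xi p^D$, and $\rho=\gamma p^{-D-4}\le K^2$. We get $M_a\le\gamma p^{-D-4}K^{-3}$.

Since $\sum_ap^{-D_a}\le(\Delta+1)\Sigma_H\le2K\Sigma_H$, it follows that
\[
\log\hom(F,w^{1+1/\Delta})\le\gamma p^{-4}\Big(2\Sigma_H/K^2+v_H\exp\big(L(\log K)^{9/2}\big)\Big)=o(\cE).
\]
It remains to restore the deleted edges. The product of $w^{1+1/\Delta}$ over them lies in $[1,p^{-2k}]$, and it equals $1$ outside a set of measure $k\gamma$. As $\cE\le1$ and $\gamma=o(\cE)$,
\[
\hom(H,w^{1+1/\Delta})-1\le p^{-2k}\big(\hom(F,w^{1+1/\Delta})-1+k\gamma\big)=o(\cE).\qed
\]

\section{Large fixed graphs}\label{sec:fixed}

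We prove Theorem~\ref{thm:fixed}. Asymptotic notation refers to $e_H\to\infty$ and is uniform in $\delta\le\delta_0$. Write $\Sigma=\Sigma_H$, $\Lambda=\log\Sigma$, and $\psi=\psi_H(\delta)$. Since $\Sigma\ge\max\{v_H,p^{-\Delta}\}$, we have $\Lambda\to\infty$ and $\Delta\le\Lambda/L$.

Taking $\theta=0$, or taking $u=0$ and using~\eqref{eq:PH}, gives the first two of the following estimates. Their geometric mean gives the third:
\begin{equation}\label{eq:psi}
\psi=O(\delta^2/e_H^2),\qquad\psi=O(\delta/\Sigma),\qquad v_H\psi\le2e_H\psi=O(\delta\Sigma^{-1/2}).
\end{equation}
The function $\exp(e_Hu)P_H(\theta)-1$ is a power series with nonnegative coefficients and no constant term. Scaling $(u,\theta)$ therefore shows that
\begin{equation}\label{eq:scale}
\psi_H(\lambda\delta)\le\lambda^2\psi_H(\delta)\qquad\text{for all }\lambda\ge1.
\end{equation}

\subsection{The upper bound}
Let $(u,\theta)$ attain $\psi_H((1+\eps)\delta)$. Then $u=O(\sqrt\psi)$ and $\theta=O(\psi)$. In particular, $\Delta u=o(1)$, so $\theta':=(1+u)^\Delta\theta\sim\theta$. Let $W(x,y)=1$ if $\min\{x,y\}\le\theta'$ and $W(x,y)=(1+u)p$ otherwise. Using $c(T)\le\Delta|T|$ and~\eqref{eq:psi}, we get
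\[
\frac{\hom(H,W)}{p^{e_H}}\ge(1-\theta')^{v_H}(1+u)^{e_H}P_H(\theta)\ge(1-o(\delta))\exp(e_Hu)P_H(\theta)\ge1+\delta.
\]
By~\eqref{eq:scale}, $\cI(W)\le\frac12I_p((1+u)p)+\theta'L\le(1+o(1))(1+\eps)^2\psi$. As $\eps$ is arbitrary, $\varphi_H(\delta)\le(1+o(1))\psi$.

\subsection{The lower bound}
Let $W$ be feasible in~\eqref{eq:CV}, with $\cI(W)\le2\psi$. Replacing $W$ by $\max\{W,p\}$, we may assume that $W\ge p$. Fix a small $\eta>0$ and put
\[
q=\Lambda^2+1,\qquad q'=1+\Lambda^{-2},\qquad\zeta=1/(q\Delta).
\]
Let $W_1$ equal $W$ where $W\le(1+\zeta)p$ and equal $p$ elsewhere. Let $W_2$ equal $W$ where $W>(1+\zeta)p$ and equal $p$ elsewhere. Then $W/p=(W_1/p)(W_2/p)$ and $\cI(W)=\cI(W_1)+\cI(W_2)$. By H\"older's inequality, and since $W_2\ge p$,
\begin{equation}\label{eq:holder}
1+\delta\le\hom\big(H,(W_1/p)^q\big)^{1/q}\cdot\hom\big(H,(W_2/p)^{q'}\big).
\end{equation}
Pinsker's inequality gives $\iint(W-p)^2=O(\psi)$.

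Let $U=W_1/p-1$ and $u=\iint U$. As $0\le q\Delta U\le1$, we have $(1+U)^{q\Delta}\le1+q\Delta U+(q\Delta U)^2$. By~\eqref{eq:finner} and~\eqref{eq:psi}, the first factor in~\eqref{eq:holder} is at most
\[
\exp\big(e_Hu+O(e_Hq\Delta\psi)\big)=\exp\big(e_Hu+o(\delta)\big).
\]

For the second factor, let $A=\{x:\int W_2(x,y)\,dy>1-\eta\}$ and $\theta=|A|$. Obtain $W_3$ from $W_2$ by setting it to $p$ on all pairs that meet $A$. Sum over the set $T$ of vertices of $H$ that are mapped to $A$, and bound $W_2$ by $1$ on the edges that meet $T$. Since $p^{-c(T)/\Lambda^2}\le\exp(|T|/\Lambda)$ and $W_3\ge p$, we obtain
\[
\hom\big(H,(W_2/p)^{q'}\big)\le P_H\big(e^{1/\Lambda}\theta\big)\cdot\hom\big(H,(W_3/p)^{q'}\big).
\]

We apply Theorem~\ref{thm:main} to $W_3$ with $K=\Lambda^7$. We have $\gamma=O(\psi/\zeta^2)=O(\Lambda^6\psi)$, which gives (W1). Condition (W2) holds by construction. By Jensen's inequality, every $\eta$-box has measure at most $4\psi/I_p(1-\eta)=O(1/\Sigma)$, which gives (W3). Finally, \eqref{eq:psi} implies that
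\[
\cE=O(\Lambda^6\psi)\big(\Sigma/\Lambda^7+v_H\Sigma^{o(1)}\big)=o(\delta).
\]
As $q'\le1+1/\Delta$, we conclude that $\hom(H,(W_3/p)^{q'})\le1+o(\delta)$.

Substituting into~\eqref{eq:holder} shows that $\exp(e_Hu)P_H(e^{1/\Lambda}\theta)\ge1+(1-o(1))\delta$. By~\eqref{eq:scale},
\[
\frac{pu^2}{4(1-p)}+\theta L\ge(1-o(1))\psi.
\]
On the other hand, $u\le\zeta=o(1)$ and $\theta=O(\psi)=o(1)$. Jensen's inequality gives
\[
\cI(W_1)\ge\tfrac12I_p((1+u)p)=(1+o(1))\frac{pu^2}{4(1-p)}\qquad\text{and}\qquad\cI(W_2)\ge\theta I_p(1-\eta)-\theta^2L/2.
\]
Since $I_p(1-\eta)\to L$ as $\eta\to0$, this proves that $\varphi_H(\delta)\ge(1-o(1))\psi$.\qed

\section{Graphs of growing degree}\label{sec:growing}

We prove Theorem~\ref{thm:growing}. Write $v=v_H$, $\Sigma=\Sigma_H$, and $M=n+n^2/\Sigma$. The assumptions imply that $v=\exp(o(\Delta))=n^{o(1)}$. If $G\subseteq K_n$ and $\phi\colon V(H)\to V(K_n)$ is a uniformly random injection, then
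\begin{equation}\label{eq:inj}
\Ex_G[X]/\Ex[X]=\Ex\big[p^{-|\{ab\in E(H)\,:\,\phi(a)\phi(b)\in E(G)\}|}\big].
\end{equation}
For $G=\Hub_k$ with $kv=o(n)$, this is at least $1+(1-o(1))(\Sigma-v)k/n$. As $v\le p\Sigma$, it follows that $\hub((1+\eps)t)=O(M)$. Lemma~\ref{lem:HMS}(i) gives the upper bound in the theorem, because $e_H=o(n)$. In particular, $\Pr(X\ge t)\ge\exp(-C_0M)$ for some constant $C_0$.

Fix a small $\eta\le\min\{\eps,(1-p)/4\}$ and a large constant $C_1$. Let $\lambda=(1+p)/2$ and $z=(1-p)C_1M/4$. Let $\mathcal B$ be the event that there are vertex sets $U$ and $U'$ for which at least $\lambda|U||U'|+z$ pairs in $U\times U'$ are edges of $G_{n,p}$. By Hoeffding's inequality,
\[
\Pr(\mathcal B)\le4^n\exp(-2(1-p)z)\le\exp(-2C_0M).
\]
Apply Lemma~\ref{lem:HMS}(ii) with $\eps/2$ and with $N=O(M)$ so large that $(1-\eps/2)^N\le\exp(-2C_0M)$.

\begin{claim}\label{cl:hubs}
If $\mathcal B$ does not hold, then every seed $G\subseteq G_{n,p}$ has at least $k((1-\eps)t)$ vertices of degree at least $(1-\eta)n$.
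\end{claim}

\begin{proof}
Let $A$ be the set of these vertices, and obtain $G'$ from $G$ by deleting the edges that meet $A$. Identify the vertices with intervals of length $1/n$, and let $W=p+(1-p)\mathbf 1_{G'}$. We apply Theorem~\ref{thm:main} with $(1-p)\eta$ in place of $\eta$, with $C=2C_1$, and with $K=v^4$.

We have $\gamma\le2Ne_H/n^2=O(v^2p^\Delta)$, so (W1) holds. Condition (W2) holds by construction. For (W3), consider a $(1-p)\eta$-box of measure greater than $C_1M/n^2$. The average of $\mathbf 1_{G'}$ on it is at least $1-\eta$, so the integral of $\mathbf 1_{G'}-\lambda$ over it is at least $z/n^2$. This integral is bilinear in the fractions of the intervals that the two sides contain. Hence the same bound holds for some product of vertex sets, and $\mathcal B$ occurs, a contradiction. So all such boxes have measure at most $\max\{2C_1/\Sigma,2C_1/n\}$, and $2C_1/n\le\xi p^\Delta$ since $np^\Delta\to\infty$.

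Finally, $\Sigma\le vp^{-\Delta}$ and $(\log K)^5=o(\Delta)$ give $\cE=o(1)$. Thus $\hom(H,W/p)\le1+o(1)$.

In~\eqref{eq:inj}, condition on $T=\phi^{-1}(A)$. The edges that meet $T$ contribute a factor of at most $p^{-c(T)}$. The other vertices are mapped by a uniform injection into the complement of $A$. Since $|A|=O(v^2p^\Delta n)$, its law has density at most $(1-(|A|+v)/n)^{-v}\le2$ with respect to a uniform map into $V(K_n)$. As $W\ge p$, the edges that avoid $T$ therefore contribute an expected factor of at most
\[
1+2\big(\hom(H,W/p)-1\big)=1+o(1).
\]
Averaging over $T$ gives $(1-\eps/2)t\le\Ex_G[X]\le(1+o(1))\Ex_{\Hub_{|A|}}[X]$, and the claim follows.
\end{proof}

By Claim~\ref{cl:hubs}, the probability that $X\ge t$ while fewer than $k((1-\eps)t)$ vertices have degree at least $(1-\eta)n$ is at most $2\exp(-2C_0M)=o(\Pr(X\ge t))$. This is the structural assertion. Together with~\eqref{eq:hubprob}, it also gives the lower bound.

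Finally, suppose that $n/\Sigma\to\infty$, and let $k$ have order $n/\Sigma$. For $G=\Hub_k$, the probability that $\phi$ maps exactly the set $T$ into the hub is at most $(1+o(1))(k/n)^{|T|}$, with asymptotic equality for bounded $|T|$. The sets of size $j$ contribute at most $(k\Sigma/n)^j/j!$ to $P_H(k/n)$. Hence~\eqref{eq:inj} equals $P_H(k/n)+o(1)$. The solution of $P_H(\theta)=1+\delta$ has order $1/\Sigma$ by~\eqref{eq:PH}, and $P_H(\alpha\theta)-1\ge\alpha(P_H(\theta)-1)$ for all $\alpha\ge1$. So the last assertion of the theorem follows on letting $\eps\to0$.\qed

\section{Concluding remarks}\label{sec:conclusion}

\subsubsection*{Small graphs and large deviations}
Theorem~\ref{thm:fixed} is asymptotic in $H$ and assumes that $\delta$ is bounded. It does not evaluate $\varphi_H$ for a given small graph. In particular, we do not prove that the optimisers for triangles always have at most two blocks. For large $\delta$, hubs and tilts no longer suffice, as Theorem~\ref{thm:cliques} shows.

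\subsubsection*{Other growing graphs}
The exponent $6$ in Theorem~\ref{thm:growing} comes from the proof, and we expect $\Delta\gg\log v_H$ to be enough. When $np^\Delta$ is bounded, we have treated only cliques. For general $H$ in this range, unbalanced bipartite structures carry significant entropy, as they do in~\cite{BB,CHMS}.

\subsubsection*{The window at the clique number}
Theorem~\ref{thm:cliques} excludes the thresholds $t=\exp(o(r))$. When $r$ is close to the clique number and $t$ is this small, we expect a Poisson excess of disjoint cliques to compete with a single clique on slightly more than $r$ vertices.

\begin{thebibliography}{99}

\bibitem{BB} A.~Basak and R.~Basu. Upper tail large deviations of regular subgraph counts in Erd\H os--R\'enyi graphs in the full localized regime. \emph{Comm. Pure Appl. Math.}, 76, 2023.

\bibitem{BGLZ} B.~B. Bhattacharya, S.~Ganguly, E.~Lubetzky, and Y.~Zhao. Upper tails and independence polynomials in random graphs. \emph{Adv. Math.}, 319:313--347, 2017.

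\bibitem{CD} S.~Chatterjee and A.~Dembo. Nonlinear large deviations. \emph{Adv. Math.}, 299:396--450, 2016.

\bibitem{CV} S.~Chatterjee and S.~R.~S. Varadhan. The large deviation principle for the Erd\H os--R\'enyi random graph. \emph{European J. Combin.}, 32:1000--1017, 2011.

\bibitem{CHMS} A.~Cohen Antonir, M.~Harel, F.~Mousset, and W.~Samotij. Upper tails for irregular graphs beyond the mean-field regime. arXiv:2606.14564.

\bibitem{EG} P.~Erd\H os and T.~Gallai. On maximal paths and circuits of graphs. \emph{Acta Math. Acad. Sci. Hungar.}, 10:337--356, 1959.

\bibitem{Fin} H.~Finner. A generalization of H\"older's inequality and some probability inequalities. \emph{Ann. Probab.}, 20:1893--1901, 1992.

\bibitem{HMS} M.~Harel, F.~Mousset, and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.}, 171, 2022. arXiv:1904.08212.

\bibitem{JOR} S.~Janson, K.~Oleszkiewicz, and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.}, 142:61--92, 2004.

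\bibitem{KRRS} R.~Kenyon, C.~Radin, K.~Ren, and L.~Sadun. Bipodal structure in oversaturated random graphs. \emph{Int. Math. Res. Not. IMRN}, 2018.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{LIKNY} S.~Lim, S.~Im, T.~Kim, K.~Nam, and H.~Yang. Bipodal optimizers in the upper-tail variational problem for regular subgraph densities. arXiv:2609.15222.

\bibitem{LZ15} E.~Lubetzky and Y.~Zhao. On replica symmetry of large deviations in random graphs. \emph{Random Structures Algorithms}, 47:109--146, 2015.

\bibitem{LZ17} E.~Lubetzky and Y.~Zhao. On the variational problem for upper tails in sparse random graphs. \emph{Random Structures Algorithms}, 50:420--436, 2017.

\bibitem{MT} M.~Madiman and P.~Tetali. Information inequalities for joint distributions, with interpretations and applications. \emph{IEEE Trans. Inform. Theory}, 56, 2010. arXiv:0901.0044.

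\bibitem{MR} R.~Morris and O.~Riordan. Random cliques in random graphs revisited. arXiv:2504.00964.

\end{thebibliography}

\end{document}
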